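\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=3cm]{geometry}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rmk}{Remark}
\numberwithin{equation}{section}
\newcommand{\dd}{\mathrm d}
\newcommand{\pd}{\partial}
\newcommand{\ee}{\mathrm e}
\newcommand{\EE}{\mathbb E}
\newcommand{\VV}{\mathrm{Var}}
\newcommand{\TT}{\mathsf T}
\newcommand{\op}{\mathrm{op}}
\allowdisplaybreaks

\begin{document}

\title[Minimum contrast estimation for SPDEs: a short proof]
{A short proof of the convergence rate of minimum contrast estimators
for linear parabolic SPDEs in two space dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tonaki, Kaino and Uchida proved that minimum contrast estimators based on
triple increments of a linear parabolic stochastic partial differential
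equation on the unit square converge at the rate $\sqrt{mN}$, where $m$ and $N$
count the spatial and temporal observations.
We give a short, self-contained proof for both of their driving noises.
It reduces the bias and the variance to two estimates of the one-dimensional
heat kernel.
It also yields the rate in mean square and removes their lower bound on the
diffusivity.
\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

Let $D=(0,1)^2$. Our model is the stochastic partial differential equation (SPDE)
\begin{equation}\label{spde}
\dd X_t(y,z)
=\biggl\{\theta_2\biggl(\frac{\pd^2}{\pd y^2}+\frac{\pd^2}{\pd z^2}\biggr)
+\theta_1\frac{\pd}{\pd y}+\eta_1\frac{\pd}{\pd z}+\theta_0\biggr\}X_t(y,z)\,\dd t
+\sigma\,\dd W_t^Q(y,z)
\end{equation}
on $[0,1]\times D$, with $X_0=\xi$ and $X_t=0$ on $\pd D$.
The noise $W^Q$ is a $Q$-Wiener process with a known damping exponent
$\alpha\in(0,2)$. The coefficients
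$(\theta_0,\theta_1,\eta_1,\theta_2,\sigma)\in\mathbb R^3\times(0,\infty)^2$
are unknown, and an asterisk marks their true values.

Estimation for parabolic SPDEs from high frequency data is treated in
Bibinger and Trabs \cite{BT}, Chong \cite{Chong}, and Cialenco and Huang \cite{CH},
among others. In one space dimension, Hildebrandt and Trabs \cite{HT} obtained
least squares estimators from increments taken in both time and space.
For \eqref{spde}, Tonaki et al.\,\cite{TKU23} first used temporal increments,
and then in \cite{TKU} carried the method of \cite{HT} over to triple increments.
The main result of \cite{TKU}, Theorem 2.2 there, says that the minimum contrast
estimator converges at the rate $\sqrt{mN}$.
Its proof uses twelve auxiliary lemmas. They approximate Riemann sums,
bound differences of double Fourier series, estimate each covariance of two
triple increments, and establish identifiability separately for $\alpha\ge1$
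and $\alpha<1$. In the latter case the diffusivity $\theta_2$ is required to exceed
a threshold. Later work on an unknown damping exponent \cite{TKU24,TKU25,TKU26}
builds on these estimates, and the threshold is still present in \cite{TKU25}.
We know of no proof that avoids them.

In this paper, we prove the theorem by a shorter route, which has three parts.
First, we write the variance of an increment of each coordinate process as a
Laplace transform in the eigenvalue. Double series then factor into
one-dimensional heat kernels, and we bound the covariance matrix in operator norm
without estimating its off-diagonal entries.
Second, a single change of sign gives identifiability for all $\alpha\in(0,2)$
and all $\theta_2>0$.
Third, we compare the contrast at the estimator and at the true value,
so that neither a consistency proof nor a Hessian is needed.

The estimator and the treatment of the initial value are taken from \cite{TKU}.
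A formula equivalent to \eqref{psi-heat} below is derived there by series
manipulations, in the proof of Lemma 4.12, which also contains the
factorization that gives our function $\rho$.
The general devices we use are classical: eigenvalue bounds for Gaussian quadratic
variations (Klein and Gin\'e \cite{KG}), the control of sampled values by a function
and its derivative (Gallagher \cite{Gal}), sign change arguments (Karlin \cite{Kar}),
and the basic inequality of least squares (van de Geer \cite{vdG}).
We prove each in the form needed, and no result of \cite{TKU} is assumed.

Section \ref{sec2} describes the estimators and states the results.
Section \ref{sec3} contains the proofs, followed by four auxiliary lemmas.

\section{Main results}\label{sec2}

Write $-A_\theta$ for the operator in braces in \eqref{spde}, and put
\[
\kappa=\frac{\theta_1}{\theta_2},\qquad \eta=\frac{\eta_1}{\theta_2},\qquad
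\gamma=\frac{\kappa^2+\eta^2}{4}-\frac{\theta_0}{\theta_2}.
\]
For $\ell=(\ell_1,\ell_2)\in\mathbb N^2$, the Dirichlet eigenpairs of $A_\theta$ are
\[
e_\ell(y,z)=e^{(1)}_{\ell_1}(y)e^{(2)}_{\ell_2}(z),\qquad
\lambda_\ell=\theta_2(\pi^2|\ell|^2+\gamma),
\]
where $e^{(1)}_n(y)=\sqrt2\,\ee^{-\kappa y/2}\sin(\pi ny)$ and
$e^{(2)}_n(z)=\sqrt2\,\ee^{-\eta z/2}\sin(\pi nz)$.
The $e_\ell$ form an orthonormal basis of
$L^2(D,\ee^{\kappa y+\eta z}\dd y\,\dd z)$, whose inner product and norm we denote by
$\langle\cdot,\cdot\rangle$ and $\|\cdot\|$.
As in \cite{TKU}, we suppose that $\lambda^*_{1,1}>0$ and use the following condition.
\begin{enumerate}
\item[\textbf{[A1]}]
$\xi$ is deterministic, and
$\|A_\theta^{(1+\alpha)/2}\xi\|^2
=\sum_\ell\lambda_\ell^{1+\alpha}\langle\xi,e_\ell\rangle^2$ is finite.
\end{enumerate}

Let $w_\ell$ be independent standard Brownian motions.
The $Q_1$-Wiener process is $W^{Q_1}_t=\sum_\ell\lambda_\ell^{-\alpha/2}w_\ell(t)e_\ell$.
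With this noise, the mild solution of \eqref{spde} is
\begin{equation}\label{coord}
X_t(y,z)=\sum_\ell x_\ell(t)e_\ell(y,z),\qquad
x_\ell(t)=\ee^{-\lambda_\ell t}\langle\xi,e_\ell\rangle
+\sigma\lambda_\ell^{-\alpha/2}\int_0^t\ee^{-\lambda_\ell(t-s)}\dd w_\ell(s).
\end{equation}
The $e_\ell$ are uniformly bounded and $\sum_\ell\lambda_\ell^{-1-\alpha}<\infty$.
Hence, under [A1], the series converges in mean square at every point and defines
a Gaussian field.

\subsection{Minimum contrast estimation}\label{sec2-1}

Fix $b\in(0,1/2)$ and $r>0$. For integers $N,m_1\ge2$, let
\[
\Delta=\frac1N,\qquad \delta=\frac{1-2b}{m_1},\qquad m=m_1^2,\qquad
t_i=i\Delta,\qquad y_j=z_j=b+j\delta .
\]
The data are $X_{t_i}(y_j,z_k)$ for $0\le i\le N$ and $0\le j,k\le m_1$;
these are the spatially thinned data of \cite{TKU}.
Throughout, $\delta/\sqrt\Delta=r$, so that $m$ is a fixed multiple of $N$.
For $1\le j,k\le m_1$, set $\bar y_j=y_j-\delta/2$, $\bar z_k=z_k-\delta/2$ and
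\[
D_{j,k}u=u(y_j,z_k)-u(y_{j-1},z_k)-u(y_j,z_{k-1})+u(y_{j-1},z_{k-1}).
\]
For $p=1,2$, the triple increments of time lag $p\Delta$ and their realized
variations are
\[
T^{(p)}_{i,j,k}=D_{j,k}(X_{t_{i-1+p}}-X_{t_{i-1}}),\qquad
V^{(p)}_{j,k}=\frac1{N(p\Delta)^\alpha}\sum_{i=1}^{N+1-p}(T^{(p)}_{i,j,k})^2 .
\]
With $J_0(x)=\sum_{n\ge0}(-x^2/4)^n/(n!)^2$ the Bessel function of order $0$, put
$B(x)=J_0(\sqrt2x)-2J_0(x)+1$ and
\begin{equation}\label{psi}
\psi_p(\theta_2)=\frac2{\pi\theta_2}\int_0^\infty
\frac{1-\ee^{-x^2}}{x^{1+2\alpha}}\,B\Bigl(\frac{rx}{\sqrt{p\theta_2}}\Bigr)\dd x .
\end{equation}
This is the function $\psi_{r/\sqrt p,\alpha}$ of \cite{TKU}.
For $\nu=(\kappa,\eta,\theta_2,\sigma^2)$, let
$f_p(y,z:\nu)=\sigma^2\psi_p(\theta_2)\ee^{-\kappa y-\eta z}$.

\begin{prop}\label{prop}
Let $\alpha\in(0,2)$ and assume [A1]. For $p=1,2$,
\begin{itemize}
\item[(1)]
$\EE[V^{(p)}_{j,k}]=f_p(\bar y_j,\bar z_k:\nu^*)+O(1/N)$ uniformly in $j,k$,
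\item[(2)]
$\VV\bigl[\frac1m\sum_{j,k}v_{j,k}V^{(p)}_{j,k}\bigr]=O(1/(mN))$
uniformly over deterministic weights with $|v_{j,k}|\le1$.
\end{itemize}
\end{prop}

Let $\Xi$ be a compact subset of $\mathbb R^2\times(0,\infty)^2$ containing $\nu^*$.
The estimator $\hat\nu$ is any measurable minimizer over $\Xi$ of the contrast
\begin{equation}\label{contrast}
K_{m,N}(\nu)=\sum_{p=1}^2\frac1m\sum_{j,k=1}^{m_1}
\bigl\{V^{(p)}_{j,k}-f_p(\bar y_j,\bar z_k:\nu)\bigr\}^2 .
\end{equation}

\begin{thm}\label{th1}
Let $\alpha\in(0,2)$ and assume [A1].
There is a constant $C$, independent of $m$ and $N$, such that
\[
\EE\bigl[|\hat\nu-\nu^*|^2\bigr]\le\frac C{mN}.
\]
In particular, $\sqrt{mN}(\hat\nu-\nu^*)=O_p(1)$ as $m,N\to\infty$.
\end{thm}

\begin{rmk}
\
\begin{enumerate}
\item[(i)]
The last assertion is Theorem 2.2 of \cite{TKU}. There $\Xi$ is also convex and,
when $\alpha<1$, it must lie in the region
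$\theta_2>-r^2/(8\log(2^{\alpha/2}-1))$.
We need neither restriction, and $\nu^*$ may be a boundary point of $\Xi$.
\item[(ii)]
Since $\Xi$ is bounded, the estimators $\hat\kappa\hat\theta_2$ and
$\hat\eta\hat\theta_2$ of $\theta_1$ and $\eta_1$ obey the same bound.
The adaptive estimators of \cite{TKU}, which take $\hat\nu$ as an input,
are not revisited here.
\end{enumerate}
\end{rmk}

\subsection{Estimation for the SPDE driven by the $Q_2$-Wiener process}\label{sec2-2}

The second noise in \cite{TKU} is
$W^{Q_2}_t=\sum_\ell\mu_\ell^{-\alpha/2}w_\ell(t)e_\ell$, where
$\mu_\ell=\pi^2|\ell|^2+\mu_0$ and $\mu_0>-2\pi^2$ may be unknown.
The solution is given by \eqref{coord} with $\mu_\ell^{-\alpha/2}$ in place of
$\lambda_\ell^{-\alpha/2}$.
Define $\tilde\nu$ in the same way as $\hat\nu$, with $f_p$ replaced by
$\theta_2^\alpha f_p$ in \eqref{contrast}.
The next result contains Theorem 2.4 of \cite{TKU}.

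\begin{thm}\label{th2}
Let $\alpha\in(0,2)$ and assume [A1]. If the noise is $W^{Q_2}$, then
$\EE[|\tilde\nu-\nu^*|^2]=O(1/(mN))$.
\end{thm}

\section{Proofs}\label{sec3}

The following conventions are used in this section.
\begin{enumerate}
\item[1.]
$U\lesssim U'$ and $U=O(U')$ mean that $|U|\le CU'$, where $C$ depends only on
$\alpha,b,r,\xi,\Xi$ and the true parameters.
Except in the proof of Theorem \ref{th1}, asterisks are usually omitted.
\item[2.]
$|\cdot|$ is the Euclidean norm, $\|\cdot\|_{\op}$ is the operator norm,
and $\TT$ is transposition.
\item[3.]
For arrays in $\mathbb R^m$ indexed by $(j,k)$, we put
$\langle u,v\rangle_m=\frac1m\sum_{j,k}u_{j,k}v_{j,k}$ and
$\|u\|_m^2=\langle u,u\rangle_m$.
A function of $(y,z)$ is identified with the array of its values at $(\bar y_j,\bar z_k)$.
\item[4.]
With $d_\ell=(D_{j,k}e_\ell)_{j,k}\in\mathbb R^m$ and $h>0$, we define the
$m\times m$ matrix
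\[
S_h=\sum_\ell\frac{1-\ee^{-\lambda_\ell h}}{\lambda_\ell^{1+\alpha}}\,d_\ell d_\ell^\TT
\]
and write $S_h(j,k)$ for its diagonal entry with index $(j,k)$.
\end{enumerate}

\subsection{Proofs of the results in Subsection \ref{sec2-1}}

The two proofs below use Lemmas \ref{lemS} and \ref{lemI}, which are
established independently in Subsections \ref{sec3-3} and \ref{sec3-4}.

\begin{proof}[\bf Proof of Proposition \ref{prop}]
Let $h=p\Delta$. Lemma \ref{lemS} states that
\begin{equation}\label{S}
\|S_h\|_{\op}\lesssim\Delta^\alpha,\qquad
S_h(j,k)=h^\alpha\psi_p(\theta_2)\ee^{-\kappa\bar y_j-\eta\bar z_k}+O(\Delta^{1+\alpha}).
\end{equation}

(1) Put $c_{i,\ell}=(1-\ee^{-\lambda_\ell h})\ee^{-\lambda_\ell t_{i-1}}$.
By \eqref{coord}, the increments $x_\ell(t_{i-1}+h)-x_\ell(t_{i-1})$ are
independent over $\ell$, with mean $-c_{i,\ell}\langle\xi,e_\ell\rangle$ and variance
$\sigma^2\lambda_\ell^{-1-\alpha}(1-\ee^{-\lambda_\ell h}-c_{i,\ell}^2/2)$.
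Applying the Schwarz inequality to the mean of $T^{(p)}_{i,j,k}$, we get
\[
\bigl|\EE[(T^{(p)}_{i,j,k})^2]-\sigma^2S_h(j,k)\bigr|
\le\Bigl(\|A_\theta^{(1+\alpha)/2}\xi\|^2+\frac{\sigma^2}2\Bigr)
\sum_\ell\frac{c_{i,\ell}^2}{\lambda_\ell^{1+\alpha}}(D_{j,k}e_\ell)^2 .
\]
Since $h\le2\Delta$, we have $\sum_{i\ge1}c_{i,\ell}^2\le1-\ee^{-\lambda_\ell h}$.
Summing over $i$ therefore gives
\[
Nh^\alpha\,\EE[V^{(p)}_{j,k}]=N\sigma^2S_h(j,k)+O(S_h(j,k)),
\]
and (1) follows from \eqref{S}.

(2) Fix $\ell$ and let $q=\ee^{-\lambda_\ell\Delta}$.
The centered values $\bar x_i=x_\ell(t_i)-\EE[x_\ell(t_i)]$ satisfy $\bar x_0=0$ and
$\bar x_i=q\bar x_{i-1}+\epsilon_i$, with independent $\epsilon_i$ of variance
$\sigma^2(1-q^2)/(2\lambda_\ell^{1+\alpha})\le\sigma^2(1-q)/\lambda_\ell^{1+\alpha}$.
For $c\in\mathbb R^N$, extended by zeros,
\[
\sum_{i=1}^Nc_i(\bar x_i-\bar x_{i-1})
=\sum_{i=1}^N\Bigl(c_i-(1-q)\sum_{n\ge1}q^{n-1}c_{i+n}\Bigr)\epsilon_i ,
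\]
and the coefficient vector on the right has norm at most $2|c|$ by the triangle
inequality. Now take $a_1,\dots,a_N\in\mathbb R^m$, apply this with
$c_i=a_i^\TT d_\ell$, and add the variances over $\ell$.
With $T^{(p)}_i=(T^{(p)}_{i,j,k})_{j,k}$, we obtain from \eqref{S} that
\[
\VV\Bigl[\sum_ia_i^\TT T^{(1)}_i\Bigr]
\le4\sigma^2\sum_ia_i^\TT S_\Delta a_i\lesssim\Delta^\alpha\sum_i|a_i|^2 .
\]
As $T^{(2)}_i=T^{(1)}_i+T^{(1)}_{i+1}$, the covariance matrix $\Sigma$ of the Gaussian
vector $Y=(T^{(p)}_{i,j,k})_{i,j,k}$ satisfies $\|\Sigma\|_{\op}\lesssim\Delta^\alpha$
for both values of $p$.

Let $W$ be the diagonal matrix whose entry at $(i,j,k)$ is $v_{j,k}$.
The formula for the variance of a Gaussian quadratic form and $\|W\|_{\op}\le1$ give
\[
\VV[Y^\TT WY]=2\operatorname{tr}(W\Sigma W\Sigma)+4\,\EE[Y]^\TT W\Sigma W\,\EE[Y]
\le4\|\Sigma\|_{\op}\,\EE[|Y|^2].
\]
By (1), $\EE[|Y|^2]\lesssim mN\Delta^\alpha$. Dividing by $(mNh^\alpha)^2$ proves (2).
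\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{th1}]
Write $f_p(\nu)=f_p(\cdot,\cdot:\nu)$ and $\varepsilon_p=V^{(p)}-f_p(\nu^*)$.
Expanding the squares in $K_{m,N}(\hat\nu)\le K_{m,N}(\nu^*)$ gives
\begin{equation}\label{basic}
\sum_{p=1}^2\|f_p(\hat\nu)-f_p(\nu^*)\|_m^2
\le2\sum_{p=1}^2\langle\varepsilon_p,f_p(\hat\nu)-f_p(\nu^*)\rangle_m .
\end{equation}
We may bound both sides on a compact box $\Xi'\subset\mathbb R^2\times(0,\infty)^2$
that contains $\Xi$.
By Lemma \ref{lemI}, the $\psi_p$ are positive and of class $C^1$, and
$(\log(\psi_1/\psi_2))'>0$.

\textbf{Step 1:} The left side of \eqref{basic}.
Let $\nu\in\Xi'$ and $L_p=\log\{\sigma^2\psi_p(\theta_2)\}
-\log\{(\sigma^*)^2\psi_p(\theta_2^*)\}$. Then
\[
\log f_p(\nu)-\log f_p(\nu^*)=L_p-(\kappa-\kappa^*)y-(\eta-\eta^*)z .
\]
The arrays $1$, $y-\frac12$, $z-\frac12$ are orthogonal, and the last two have
squared norm $(1-2b)^2(1-m_1^{-2})/12\ge(1-2b)^2/16$.
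Since $f_p$ is bounded away from zero on $[0,1]^2\times\Xi'$, it follows that
\[
|L_p|+|\kappa-\kappa^*|+|\eta-\eta^*|
\lesssim\|\log f_p(\nu)-\log f_p(\nu^*)\|_m
\lesssim\|f_p(\nu)-f_p(\nu^*)\|_m .
\]
The continuous function $(\log(\psi_1/\psi_2))'$ has a positive minimum on compact sets,
so $|\theta_2-\theta_2^*|\lesssim|L_1-L_2|$.
Also $|\sigma^2-(\sigma^*)^2|\lesssim|L_1|+|\theta_2-\theta_2^*|$. Hence
\begin{equation}\label{lower}
|\nu-\nu^*|^2\lesssim\sum_{p=1}^2\|f_p(\nu)-f_p(\nu^*)\|_m^2 .
\end{equation}

\textbf{Step 2:} The right side of \eqref{basic}. We expand
\[
f_p(y,z:\nu)=\sum_{n,n'\ge0}
\sigma^2\psi_p(\theta_2)\frac{(-\kappa)^n(-\eta)^{n'}}{n!\,n'!}\,y^nz^{n'} .
\]
Choose $R\ge2$ with $|\kappa|,|\eta|\le R/2$ on $\Xi'$.
The coefficient of $y^nz^{n'}$ then has Lipschitz constant $O(R^{n+n'}/(n!\,n'!))$
on $\Xi'$. Thus, for all $\nu\in\Xi'$,
\begin{equation}\label{upper}
\sum_{p=1}^2\langle\varepsilon_p,f_p(\nu)-f_p(\nu^*)\rangle_m\lesssim|\nu-\nu^*|\,Z,
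\qquad
Z=\sum_{p=1}^2\sum_{n,n'\ge0}\frac{R^{n+n'}}{n!\,n'!}
|\langle\varepsilon_p,y^nz^{n'}\rangle_m| .
\end{equation}
By Proposition \ref{prop},
$\EE[\langle\varepsilon_p,y^nz^{n'}\rangle_m^2]\lesssim N^{-2}+(mN)^{-1}\lesssim(mN)^{-1}$
uniformly in $n,n'$. Minkowski's inequality yields $\EE[Z^2]\lesssim(mN)^{-1}$.

Finally, \eqref{basic}--\eqref{upper} give $|\hat\nu-\nu^*|\lesssim Z$,
which proves the theorem.
\end{proof}

\subsection{Proof of the result in Subsection \ref{sec2-2}}

\begin{proof}[\bf Proof of Theorem \ref{th2}]
Let $\iota(\nu)=(\kappa,\eta,\theta_2,\theta_2^\alpha\sigma^2)$.
Then $\iota(\tilde\nu)$ minimizes \eqref{contrast} over the compact set $\iota(\Xi)$,
on which $\iota^{-1}$ is Lipschitz.
The proof of Theorem \ref{th1} uses the law of $X$ only through Proposition \ref{prop}.
So it is enough to prove that proposition with $\iota(\nu^*)$ in place of $\nu^*$.

In the $\ell$-th coordinate process, $\sigma^2$ is now replaced by
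$\sigma^2(\lambda_\ell/\mu_\ell)^\alpha=\theta_2^\alpha\sigma^2+O(1/\lambda_\ell)$.
These numbers are bounded, so the upper bounds in the proof of
Proposition \ref{prop} remain valid up to constants.
Since $D_{j,k}e_\ell\lesssim\min(1,\Delta|\ell|^2)$, the leading term
$\sigma^2S_h(j,k)$ becomes $\theta_2^\alpha\sigma^2S_h(j,k)$ with an error of order
\[
\sum_\ell\frac{1-\ee^{-\lambda_\ell h}}{\lambda_\ell^{2+\alpha}}(D_{j,k}e_\ell)^2
\lesssim\Delta^3\sum_{|\ell|^2\le N}|\ell|^{2-2\alpha}
+\sum_{|\ell|^2>N}|\ell|^{-4-2\alpha}\lesssim\Delta^{1+\alpha}.
\]
This is the size of the error already present in \eqref{S}.
\end{proof}

\subsection{Auxiliary results for the heat kernel}\label{sec3-3}

Let $\Gamma$ be the gamma function and $x_+=\max(x,0)$. For $h,s,\lambda>0$, we have
\begin{equation}\label{laplace}
\frac{1-\ee^{-\lambda h}}{\lambda^{1+\alpha}}
=\int_0^\infty\varphi_h(s)\ee^{-\lambda s}\dd s,\qquad\text{where}\quad
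\varphi_h(s)=\frac{s^\alpha-(s-h)_+^\alpha}{\Gamma(1+\alpha)}.
\end{equation}
Note that $\varphi_h(hu)=h^\alpha\varphi_1(u)$ and
$0<\varphi_1(u)\lesssim\min(u^\alpha,u^{\alpha-1})$.

\begin{lem}\label{lemP}
For every $\theta_2>0$,
\begin{equation}\label{psi-heat}
\psi_p(\theta_2)=\frac1{\pi\theta_2}\int_0^\infty
\varphi_1(u)\bigl(1-\ee^{-r^2/(4p\theta_2u)}\bigr)^2\,\frac{\dd u}u .
\end{equation}
\end{lem}

\begin{proof}
Termwise integration gives
$\int_0^\infty x\ee^{-ux^2}J_0(ax)\dd x=\ee^{-a^2/(4u)}/(2u)$ for $a\ge0$, and so
\[
\int_0^\infty x\ee^{-ux^2}B(ax)\dd x=\frac{(1-\ee^{-a^2/(4u)})^2}{2u}.
\]
Insert \eqref{laplace} with $h=1$ and $\lambda=x^2$ into \eqref{psi},
and take $a=r/\sqrt{p\theta_2}$.
Fubini's theorem applies because $B(x)\lesssim\min(1,x^4)$.
\end{proof}

Put $\beta_n=\theta_2(\pi^2n^2+\gamma/2)$.
Then $\lambda_\ell=\beta_{\ell_1}+\beta_{\ell_2}$, and $n^2\lesssim\beta_n$ because
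$\beta_1=\lambda_{1,1}/2>0$.
For $s>0$, let $P^{(1)}(s)$ be the $m_1\times m_1$ matrix with entries
\[
P^{(1)}_{j,j'}(s)=\sum_{n\ge1}\ee^{-\beta_ns}
\bigl(e^{(1)}_n(y_j)-e^{(1)}_n(y_{j-1})\bigr)
\bigl(e^{(1)}_n(y_{j'})-e^{(1)}_n(y_{j'-1})\bigr),
\]
and define $P^{(2)}(s)$ from $e^{(2)}_n$ in the same way. We also set
\[
\omega(s)=\min\Bigl(\frac1s,\frac{\delta^2}{s^2}\Bigr),\qquad
H(s)=\frac{1-\ee^{-\delta^2/(4\theta_2s)}}{\sqrt{\pi\theta_2s}},
\qquad\text{so that}\quad H(s)\lesssim\sqrt s\,\omega(s).
\]

\begin{lem}\label{lemH}
Uniformly in $s>0$ and $j$,
\begin{itemize}
\item[(1)] $\|P^{(1)}(s)\|_{\op}\lesssim\sqrt{\omega(s)}$,
\item[(2)] $P^{(1)}_{j,j}(s)=\ee^{-\kappa\bar y_j}H(s)+O\bigl(\delta^2/\sqrt{s+s^2}\bigr)$.
\end{itemize}
The same holds for $P^{(2)}$, with $\eta$ in place of $\kappa$.
\end{lem}

\begin{proof}
(1) We have $P^{(1)}(s)=MM^\TT$, where $M$ maps a square summable sequence $c$ to
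\[
Mc=\bigl(u(y_j)-u(y_{j-1})\bigr)_j,\qquad
u=\sum_{n\ge1}c_n\ee^{-\beta_ns/2}e^{(1)}_n .
\]
Let $|c|=1$. Write $\|\cdot\|_2$ for the norm of $L^2(0,1)$ and $\|\cdot\|_{(j)}$ for that
of $L^2(y_{j-1},y_j)$.
Parseval's identity for $\ee^{\kappa y/2}u$ and its derivative gives $\|u\|_2\lesssim1$ and
$\|u'\|_2^2\lesssim\sup_nn^2\ee^{-\beta_ns}\lesssim1/s$.

The Schwarz inequality gives $(Mc)_j^2\le\delta\|u'\|_{(j)}^2$.
For a second bound, let $v$ be $u$ minus its average over $[y_{j-1},y_j]$.
Then $v$ has a zero in this interval, so there
$v^2\le2\|v\|_{(j)}\|v'\|_{(j)}\le2\|u\|_{(j)}\|u'\|_{(j)}$.
Hence $(Mc)_j^2\le8\|u\|_{(j)}\|u'\|_{(j)}$. Summing both bounds over $j$, we get
\[
|Mc|^2\le\min\bigl(\delta\|u'\|_2^2,\;8\|u\|_2\|u'\|_2\bigr)
\lesssim\min(\delta/s,\,1/\sqrt s)=\sqrt{\omega(s)} .
\]

(2) For $s\ge1$, both $P^{(1)}_{j,j}(s)\lesssim\delta^2\sum_nn^2\ee^{-\beta_ns}$
and $H(s)$ are $O(\delta^2/s)$, as required.
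Let $s\le1$, $\tau=\theta_2s$ and $G_\tau(x)=(4\pi\tau)^{-1/2}\ee^{-x^2/(4\tau)}$.
By the Poisson summation formula,
$\sum_{n\in\mathbb Z}G_\tau(x+2n)=\frac12+\sum_{n\ge1}\ee^{-\pi^2n^2\tau}\cos(\pi nx)$.
Therefore
\begin{gather}
\sum_{n\ge1}\ee^{-\beta_ns}e^{(1)}_n(y)e^{(1)}_n(y')
=\ee^{-\gamma\tau/2}\ee^{-\kappa(y+y')/2}\{G_\tau(y-y')+U_\tau(y,y')\},\label{images}\\
U_\tau(y,y')=\sum_{n\ne0}G_\tau(y-y'+2n)-\sum_{n\in\mathbb Z}G_\tau(y+y'+2n).\nonumber
\end{gather}
For $y,y'\in[b,1-b]$, every argument $x$ occurring in $U_\tau$ has $|x|\ge2b$.
At such $x$, the function $G_\tau$ and its first two derivatives are $O(x^{-2})$
uniformly in $\tau\le\theta_2$. So $U_\tau$ is uniformly bounded in $C^2([b,1-b]^2)$.
Now $P^{(1)}_{j,j}(s)$ is the rectangular increment of \eqref{images} over
$[y_{j-1},y_j]^2$, and thus
\[
P^{(1)}_{j,j}(s)=\ee^{-\gamma\tau/2}
\Bigl\{2\ee^{-\kappa\bar y_j}
\bigl(\cosh(\kappa\delta/2)G_\tau(0)-G_\tau(\delta)\bigr)+O(\delta^2)\Bigr\}.
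\]
Here $2(G_\tau(0)-G_\tau(\delta))=H(s)$.
Replacing $\cosh(\kappa\delta/2)$ and $\ee^{-\gamma\tau/2}$ by $1$ costs
$O(\delta^2G_\tau(0)+sH(s))=O(\delta^2/\sqrt s)$, which proves (2).
\end{proof}

\begin{lem}\label{lemS}
The estimates \eqref{S} hold for $h=p\Delta$, $p=1,2$.
\end{lem}

\begin{proof}
By \eqref{laplace} and the product form of $e_\ell$,
\[
S_h=\int_0^\infty\varphi_h(s)\,P^{(1)}(s)\otimes P^{(2)}(s)\,\dd s .
\]
The sum and the integral may be interchanged since
$\sum_\ell\lambda_\ell^{-1-\alpha}<\infty$.
The operator norm of a Kronecker product is the product of the norms, and
$\delta^2/(s+s^2)\le\omega(s)$. So Lemma \ref{lemH} gives
\[
\|P^{(1)}(s)\otimes P^{(2)}(s)\|_{\op}\lesssim\omega(s),\qquad
P^{(1)}_{j,j}(s)P^{(2)}_{k,k}(s)
=\ee^{-\kappa\bar y_j-\eta\bar z_k}H(s)^2+O(\delta^2\omega(s)).
\]
It remains to integrate against $\varphi_h$. Substitute $s=hu$ and recall that
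$\delta^2/h=r^2/p$. Lemma \ref{lemP} gives
$\int_0^\infty\varphi_h(s)H(s)^2\dd s=h^\alpha\psi_p(\theta_2)$, while $0<\alpha<2$ gives
\[
\int_0^\infty\varphi_h(s)\omega(s)\dd s
\lesssim h^\alpha\Bigl(\int_0^1u^{\alpha-1}\dd u+\int_1^\infty u^{\alpha-3}\dd u\Bigr)
\lesssim\Delta^\alpha . \qedhere
\]
\end{proof}

\subsection{Auxiliary result for identifiability}\label{sec3-4}

\begin{lem}\label{lemI}
Let $\alpha\in(0,2)$. The functions $\psi_1,\psi_2$ are positive and of class $C^1$
on $(0,\infty)$, and $(\log(\psi_1/\psi_2))'>0$ there.
\end{lem}

\begin{proof}
Let $g_p(s)=s^{-1}(1-\ee^{-r^2/(4ps)})^2$.
Then $g_p$ is positive, strictly decreasing and $O(s^{-3})$, and
\[
\rho(s)=\frac{g_1(s)}{g_2(s)}=\bigl(1+\ee^{-r^2/(8s)}\bigr)^2
\]
is bounded and strictly increasing.
By Lemma \ref{lemP}, $\psi_p(t)=\Psi_p(t)/(\pi t^{1+\alpha})$, where
$\Psi_p(t)=\int_0^\infty\varphi_t(s)g_p(s)\dd s$.
Put $\dot\varphi_t(s)=(s-t)^{\alpha-1}/\Gamma(\alpha)$ for $s>t$, and
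$\dot\varphi_t(s)=0$ otherwise. Since $\varphi_t=\int_0^t\dot\varphi_u\,\dd u$,
Tonelli's theorem shows that $\Psi_p(t)$ is the integral over $(0,t)$ of the function
\[
u\mapsto\int_0^\infty\dot\varphi_u(s)g_p(s)\dd s
=\frac1{\Gamma(\alpha)}\int_0^\infty v^{\alpha-1}g_p(u+v)\dd v .
\]
This function is positive, continuous and strictly decreasing on $(0,\infty)$.
Hence it equals $\Psi_p'$, and $\Psi_p(t)>t\Psi_p'(t)>0$.

Fix $t>0$, and put $c=\Psi_2(t)/\Psi_2'(t)>t$ and $\Lambda=c\dot\varphi_t-\varphi_t$.
By the choice of $c$, we have $\int_0^\infty\Lambda g_2\,\dd s=0$.
Clearly $\Lambda<0$ on $(0,t]$. For $s>t$,
\[
\frac{\Lambda(s)}{\dot\varphi_t(s)}
=c-\int_0^t\Bigl(1+\frac u{s-t}\Bigr)^{\alpha-1}\dd u .
\]
If $\alpha\le1$, this is at least $c-t>0$.
If $\alpha>1$, it increases strictly in $s$ from $-\infty$ to $c-t$.
In either case there is $s_0\ge t$ such that $\Lambda<0$ on $(0,s_0)$ and
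$\Lambda>0$ on $(s_0,\infty)$. Consequently,
\[
c\Psi_1'(t)-\Psi_1(t)=\int_0^\infty\Lambda\rho g_2\,\dd s
=\int_0^\infty\Lambda(s)\{\rho(s)-\rho(s_0)\}g_2(s)\dd s>0 .
\]
Thus $\Psi_1'(t)/\Psi_1(t)>1/c=\Psi_2'(t)/\Psi_2(t)$.
As $\psi_1/\psi_2=\Psi_1/\Psi_2$, the lemma follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BT}
M.~Bibinger and M.~Trabs.
Volatility estimation for stochastic PDEs using high-frequency observations.
\emph{Stochastic Process. Appl.}, 130(5):3005--3052, 2020.

\bibitem{Chong}
C.~Chong.
High-frequency analysis of parabolic stochastic PDEs.
\emph{Ann. Statist.}, 48(2):1143--1167, 2020.

\bibitem{CH}
I.~Cialenco and Y.~Huang.
A note on parameter estimation for discretely sampled SPDEs.
\emph{Stoch. Dyn.}, 20(3):2050016, 2020.

\bibitem{Gal}
P.~X.~Gallagher.
The large sieve.
\emph{Mathematika}, 14:14--20, 1967.

\bibitem{HT}
F.~Hildebrandt and M.~Trabs.
Parameter estimation for SPDEs based on discrete observations in time and space.
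\emph{Electron. J. Stat.}, 15(1):2716--2776, 2021.

\bibitem{Kar}
S.~Karlin.
\emph{Total Positivity, Vol.~I}. Stanford University Press, 1968.

\bibitem{KG}
R.~Klein and E.~Gin\'e.
On quadratic variation of processes with Gaussian increments.
\emph{Ann. Probab.}, 3(4):716--721, 1975.

\bibitem{TKU23}
Y.~Tonaki, Y.~Kaino, and M.~Uchida.
Parameter estimation for linear parabolic SPDEs in two space dimensions
based on high frequency data.
\emph{Scand. J. Stat.}, 50(4):1568--1589, 2023.

\bibitem{TKU}
Y.~Tonaki, Y.~Kaino, and M.~Uchida.
Parametric estimation for linear parabolic SPDEs in two space dimensions
based on temporal and spatial increments.
\emph{Metrika}, doi:10.1007/s00184-024-00969-x.
Numbering refers to arXiv:2304.09441, 2023.

\bibitem{TKU24}
Y.~Tonaki, Y.~Kaino, and M.~Uchida.
Estimation for the damping factor of the driving process of an SPDE
in two space dimensions. arXiv:2407.00953, 2024.

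\bibitem{TKU25}
Y.~Tonaki, Y.~Kaino, and M.~Uchida.
Estimation for linear parabolic SPDEs in two space dimensions
with unknown damping parameters. arXiv:2504.09872, 2025.

\bibitem{TKU26}
Y.~Tonaki, Y.~Kaino, and M.~Uchida.
Small noise asymptotics for linear parabolic SPDEs in two space dimensions
with unknown damping factors. arXiv:2609.11162, 2026.

\bibitem{vdG}
S.~van de Geer.
\emph{Empirical Processes in M-Estimation}. Cambridge University Press, 2000.

\end{thebibliography}

\end{document}
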